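\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nothing}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\Integ}{\mathbb{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bG}{\bar{\mathbb{G}}}
\newcommand{\Gscr}{\mathscr{G}}
\newcommand{\Iscr}{\mathscr{I}}
\newcommand{\Mscr}{\mathscr{M}}
\newcommand{\Xscr}{\mathscr{X}}
\newcommand{\Yscr}{\mathscr{Y}}
\newcommand{\pgoth}{\mathfrak{p}}
\newcommand{\qgoth}{\mathfrak{q}}
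\newcommand{\setspec}[2]{\big\{\,#1 \mid #2\,\big\}}
\DeclareMathOperator{\lnd}{LND}
\DeclareMathOperator{\hlnd}{HLND}
\DeclareMathOperator{\NR}{NR}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\HF}{HFrac}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Non-rigid Veronese subrings]{The non-rigid Veronese subrings\\ of a graded integral domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be an affine domain of characteristic $0$ graded by an abelian group $G$, which we assume to be generated by the degrees occurring in $B$. Let $\Xscr(B)$ be the set of finite index subgroups $H$ such that $B^{(H)}=\bigoplus_{g\in H}B_g$ has a nonzero homogeneous locally nilpotent derivation. Daigle gave a partial description of $\Xscr(B)$. For every $G$, we determine exactly which sets occur as $\Xscr(B)$, both for normal $B$ and for arbitrary $B$. We also show that his extension theorem for locally nilpotent derivations holds without normality, up to a factor in the kernel. For $G=\Integ$ we answer his realizability question: every finite primitive set is the set of minimal $d$, under divisibility, for which $B^{(d)}$ is non-rigid, for some normal $B$ of dimension at most $3$. The bound $3$ is optimal.
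\end{abstract}

\maketitle

\section{Introduction}

Let $\bk$ be a field of characteristic $0$. The set of locally nilpotent derivations of a ring $B$ is denoted $\lnd(B)$, and $B$ is \emph{rigid} when this set is $\{0\}$. If $B=\bigoplus_{g\in G}B_g$ is graded by an abelian group, $\hlnd(B)$ consists of the homogeneous members of $\lnd(B)$. Each subgroup $H$ of $G$ gives a \emph{Veronese subring} $B^{(H)}=\bigoplus_{g\in H}B_g$. For $G=\Integ$ we abbreviate $B^{(d\Integ)}$ to $B^{(d)}$.

Kishimoto, Prokhorov and Zaidenberg \cite{KPZ}, and in greater generality Chitayat and Daigle \cite{CD}, showed that the existence of a polar cylinder in $\Proj B$ amounts to the non-rigidity of \emph{some} $B^{(d)}$. Daigle \cite{D} then took up the problem of saying \emph{which} Veronese subrings are non-rigid. We first recall his results.

By a \emph{$G$-domain} we mean a finitely generated $\bk$-domain $B$, graded by $G$ with $\bk\subseteq B_0$, such that the monoid $\Sigma(B)=\setspec{g\in G}{B_g\ne0}$ generates $G$. The last condition is only a normalization, since $G$ can be replaced by the subgroup generated by $\Sigma(B)$. It makes $G$ finitely generated. Let $\bbT$ be the set of finite index subgroups of $G$, put $\bbT_K=\setspec{H\in\bbT}{H\subseteq K}$, and define
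$$
\Xscr(B)=\setspec{H\in\bbT}{\hlnd(B^{(H)})\ne\{0\}}.
$$
The set of maximal elements of $\Xscr(B)$ is denoted $\Mscr(B)$. For a prime ideal $\pgoth$, let $G_\pgoth$ be the subgroup generated by $\setspec{g}{B_g\nsubseteq\pgoth}$. Let $\Gscr(B)$ be the set of proper subgroups of $G$ of the form $G_\pgoth$ with $\pgoth$ of height $1$. This set is finite and does not involve derivations. Its intersection is Daigle's group $\bG(B)$; here and below, an empty intersection of subgroups is $G$. One calls $B$ \emph{saturated in codimension $1$} if $\bG(B)=G$.

\begin{theorem}[{\cite[Thm 6.1]{D}}]\label{daigle}
Let $B$ be a $G$-domain.
\begin{enumerate}
\item $\Xscr(B)=\bigcup_{K\in\Mscr(B)}\bbT_K$.
\item If $B$ is normal then every $K\in\Mscr(B)$ contains $\bG(B)$.
\end{enumerate}
\end{theorem}

For $G=\Integ$, write $\NR(B)=\setspec{d\ge1}{B^{(d)}\text{ is non-rigid}}$ and let $M(B)$ be the set of its minimal elements under divisibility. The set $M(B)$ is \emph{primitive}: none of its elements divides another. For normal $B$ it is finite \cite[Prop.\ 7.21]{D}, and Daigle asks whether every finite primitive set occurs \cite[Rem.\ 7.22]{D}. Using Pham--Brieskorn rings he realizes the sets with pairwise coprime elements and one further family \cite[Cor.\ 8.8, 8.9]{D}. The set $\{6,10\}$ is already left open.

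We replace the partial description in Thm \ref{daigle} by a classification. Our results, in abridged form, are the following.

\medskip\noindent\textbf{(1) Thm \ref{extension} (Extension without normality).}
\textit{For any $G$-domain $B$, any $H\in\bbT$ and any $\delta\in\lnd(B^{(H)})$, there is a nonzero $a\in\ker\delta$ such that $a\delta$ extends to a locally nilpotent derivation of $B^{(H+\bG(B))}$.}

The proof also preserves homogeneity. So normality can be deleted from Thm \ref{daigle}(b), from \cite[Cor.\ 6.2]{D} and from \cite[Thm 1.2(2)]{CD}.

\medskip\noindent\textbf{(2) Thms \ref{normal} and \ref{realnormal} (Classification, normal case).}
\textit{If $B$ is normal, every element of $\Mscr(B)$ is an intersection of members of $\Gscr(B)$. Conversely, let $\Gscr$ be a finite set of proper subgroups with finite cyclic quotients, and $\Mscr$ an antichain of intersections of members of $\Gscr$. Then $(\Gscr,\Mscr)=(\Gscr(B),\Mscr(B))$ for some normal $G$-domain $B$. The sets $\Xscr(B)$ with $B$ normal are exactly the finite unions of sets $\bbT_K$, $K\in\bbT$.}

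\medskip\noindent\textbf{(3) Thms \ref{general} and \ref{realgeneral} (Classification, general case).}
\textit{The sets $\Xscr(B)$, where $B$ ranges over all $G$-domains, are exactly the sets
$$
\bbT_{K_1}\cup\dots\cup\bbT_{K_r}\cup\bigcup_{\lambda\in\Lambda}\Yscr(\Sigma,\lambda).
$$
Here $K_1,\dots,K_r\in\bbT$, $\Sigma$ is a finitely generated monoid generating $G$, $\Lambda$ is a set of facets of $\Sigma$, and $\Yscr(\Sigma,\lambda)$ is the explicit set defined in \ref{facets}.}

\medskip\noindent\textbf{(4) Thm \ref{dimthree} and Prop.\ \ref{dimtwo} (Daigle's question).}
\textit{Every nonempty finite primitive set is $M(B)$ for an $\Nat$-graded normal affine domain $B$ with $B_0=\bk$ and $\dim B=3$. Dimension $2$ does not suffice.}

Prop.\ \ref{ufd} also determines the sets $M(B)$ for factorial $B$.

\medskip
Several ingredients are borrowed. Our examples are written in the manner of Demazure \cite{Dem} and Altmann--Hausen \cite{AH}. The two cases in the proof of Thm \ref{general} correspond to the derivations of fiber type and of horizontal type studied for normal rings by Flenner--Zaidenberg \cite{FZ} and Liendo \cite{L}. The principle that a horizontal derivation tolerates only one ``fractional'' divisor also appears in those papers. For non-normal toric varieties, the role of facets was found by Boldyrev and Gaifullin \cite{BG}.

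Two related problems are not settled here. One is the rigidity conjecture for Pham--Brieskorn rings (see \cite{C}), on which \cite[Thm 8.7]{D} is conditional. The other is the classification of the sets $\setspec{H\in\bbT}{\lnd(B^{(H)})\neq\{0\}}$ when $G$ has torsion. For torsion-free $G$ that set equals $\Xscr(B)$.

\section{Preliminaries}

\begin{nothing}
We write $R=F[t]=F^{[1]}$ to say that $R$ is a polynomial ring in $t$ over $F$. For a graded domain $A$, let $\G(A)$ be the group generated by $\Sigma(A)$, and let $\HF(A)$ be the localization of $A$ at all its nonzero homogeneous elements. The groups $G_\pgoth$ and the set $\Gscr(B)$ make sense for any domain $B$ with $\G(B)=G$. If a grading is coarsened along a surjection $\pi:G\to G'$, then $G'_\pgoth=\pi(G_\pgoth)$.
\end{nothing}

\begin{nothing}\label{known}
Let $B$ be a domain graded by a finitely generated group $G=\G(B)$. Besides Thm \ref{daigle}(a), we use the following facts.
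\begin{enumerate}
\item If $B$ is noetherian, it is a finitely generated $B_0$-algebra \cite{GY}, and $\Gscr(B)$ is finite \cite[Prop.\ 4.6]{D}.
\item If $H\in\bbT$ then $B$ is integral over $B^{(H)}$ and $\G(B^{(H)})=H$. If $B$ is a $G$-domain then $B^{(H)}$ is an $H$-domain \cite[2.13, 2.15, 2.19]{D}.
\item If $G$ is torsion-free and $B$ is a non-rigid $G$-domain, then $\hlnd(B)\neq\{0\}$ \cite[Lemma 2.7]{CD}.
\item If $G$ is torsion-free, a height $1$ prime containing a nonzero homogeneous element is homogeneous \cite[Lemma 2.6]{D}.
\end{enumerate}
\end{nothing}

The next lemma is standard.

\begin{lemma}\label{slice}
Let $R$ be a graded $\Rat$-domain.
\begin{enumerate}
\item Let $0\ne\delta\in\hlnd(R)$, let $S$ be the set of nonzero homogeneous elements of $A=\ker\delta$, and let $F=S^{-1}A$. There is a homogeneous $t\in R$ with $S^{-1}R=F[t]=F^{[1]}$. Every homogeneous ideal of $F[t]$ is generated by one homogeneous element.
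\item Suppose that $R$ is affine over $\bk\subseteq R_0$. Suppose also that $S^{-1}R=F[u]=F^{[1]}$, where $S$ is a multiplicative set of nonzero homogeneous elements, $F$ is a graded subring and $u$ is homogeneous. Then $\hlnd(R)\ne\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose a homogeneous $t$ with $\delta t\ne0=\delta^2t$. Then $\delta t\in S$, and the Slice Theorem \cite[Lemma 2.22]{D} gives $S^{-1}R=F^{[1]}$. The coefficients of a homogeneous element of $F[t]$ are homogeneous, hence are units or zero. By the division algorithm, a nonzero homogeneous ideal is therefore generated by any of its nonzero homogeneous elements of least degree in $t$.

(b) The units of $F[u]$ lie in $F$, so $d/du$ kills $\bk$ and $S$. As $R$ is affine, $s\,d/du$ maps $R$ into $R$ for some $s\in S$. The restriction is nonzero, homogeneous and locally nilpotent.
\end{proof}

\section{From derivations of $B^{(H)}$ to derivations of larger Veronese subrings}

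In this section $B$ is a noetherian $\Rat$-domain graded by a finitely generated group $G=\G(B)$.

\begin{notation}\label{setup}
Fix $H\in\bbT$ and $0\ne\delta\in\hlnd(B^{(H)})$, and let $n=[G:H]$. Let $A,S,F,t$ be given by Lemma \ref{slice}(a) for $R=B^{(H)}$. Put $C=S^{-1}B$, so that $C^{(H)}=F[t]$. Then
\begin{equation}\label{Hgen}
H=\G(A)+\Integ\deg t .
\end{equation}
For a coset $c\in G/H$, put $C_{[c]}=\bigoplus_{g\in c}C_g$. A height $1$ prime of $B$ is \emph{horizontal} if it is disjoint from $S$. The horizontal primes correspond to the height $1$ primes of $C$.
\end{notation}

\begin{lemma}\label{generators}
For each $c\in G/H$ there is a nonzero homogeneous $b_c\in B$ with $C_{[c]}=F[t]\,b_c$. Every horizontal prime $\pgoth$ has the following properties.
\begin{enumerate}
\item $b_c\notin\pgoth$ if and only if $c\subseteq H+G_\pgoth$.
\item $\G(A)\subseteq G_\pgoth$, and if $t\notin\pgoth$ then $H\subseteq G_\pgoth$.
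\end{enumerate}
\end{lemma}

\begin{proof}
A submonoid of the finite group $G/H$ is a subgroup. Hence $\Sigma(B)$ meets every coset, and we can choose a nonzero homogeneous $b'\in B$ with $\deg b'\in-c$. Then $b'C_{[c]}$ is a nonzero homogeneous ideal of $F[t]$, so it has a homogeneous generator $b'b_c$ with $b_c\in C_{[c]}$. After multiplication by an element of $S$ we have $b_c\in B$.

For the same reason, the image of the monoid $\setspec{g}{B_g\nsubseteq\pgoth}$ in $G/H$ is $(H+G_\pgoth)/H$. So $c\subseteq H+G_\pgoth$ if and only if $C_{[c]}\nsubseteq\pgoth C$, which proves (a). Assertion (b) follows from $S\cap\pgoth=\varnothing$ and \eqref{Hgen}.
\end{proof}

\begin{proposition}\label{lift}
Let $K\supseteq H$ be a subgroup of $G$ such that $K\subseteq H+G_\pgoth$ for all horizontal $\pgoth$. Then, for some $a\in S$, the derivation $a\delta$ extends to an element of $\hlnd(B^{(K)})$.
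\end{proposition}

\begin{proof}
Let $c\in K/H$. By Lemma \ref{generators}(a), $b_c$ lies in no height $1$ prime of the noetherian domain $C$. By the principal ideal theorem it is a unit of $C$. So $b_c^n$ is a unit of $C^{(H)}=F[t]$, and hence belongs to $F$.

Extend $\delta$ to a derivation $D$ of the algebraic extension $\Frac B$ of $\Frac B^{(H)}$. From $D(b_c^n)=0$ we get $Db_c=0$. Thus $D$ preserves $C^{(K)}=\bigoplus_{c\in K/H}F[t]\,b_c$, on which it acts by $fb_c\mapsto\delta(f)b_c$. This action is homogeneous and locally nilpotent.

By \ref{known}(a,b), $B$ is a finite $B^{(H)}$-module, and so is its direct summand $B^{(K)}$. Choose $a\in S$ such that $aD$ sends a finite set of module generators of $B^{(K)}$ into $B^{(K)}$. Then $aD$ preserves $B^{(K)}$, and it is locally nilpotent because $Da=0$.
\end{proof}

\begin{theorem}\label{extension}
Let $H\in\bbT$ and $\hat H=\bigcap_{P\in\Gscr(B)}(H+P)$, so that $\hat H\supseteq H+\bG(B)$. Let $K$ be a subgroup with $H\subseteq K\subseteq\hat H$. For every $\delta\in\lnd(B^{(H)})$ there is a nonzero $a\in\ker\delta$ such that $a\delta$ extends to some $D\in\lnd(B^{(K)})$. If $\delta$ is homogeneous, then $a$ and $D$ can be taken homogeneous.
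\end{theorem}

\begin{proof}
We may assume $\delta\neq0$. The homogeneous case follows from Prop.\ \ref{lift}. In general, coarsen the grading along $G\to G/H$. Then $B^{(H)}$ becomes the degree $0$ subring, so $\delta$ becomes homogeneous, and $G_\pgoth$ becomes $(H+G_\pgoth)/H$. Apply Prop.\ \ref{lift} to the subgroups $0\subseteq K/H$ of $G/H$.
\end{proof}

\begin{corollary}\label{nonormal}
Let $B$ be a $G$-domain, not necessarily normal. Every element of $\Mscr(B)$ contains $\bG(B)$. If $B$ is saturated in codimension $1$ then $\Xscr(B)$ is $\varnothing$ or $\bbT$.
\end{corollary}

\begin{proof}
If $H\in\Xscr(B)$ then $H+\bG(B)\in\Xscr(B)$ by Thm \ref{extension}. Combine this with Thm \ref{daigle}(a).
\end{proof}

\begin{example}
When $B$ is normal and $K=H+\bG(B)$, one can take $a=1$ \cite[Thm 5.11]{D}. Without normality the factor $a$ is needed; compare \cite[Ex.\ 3.7]{KPZ}. For instance, the graded subring $B=\bk+\bk x+(x,y)^2$ of $\bk[x,y]$ is saturated in codimension $1$. The derivation $y\,\partial/\partial x$ preserves $B^{(2)}$ but not $B$.
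\end{example}

For normal rings we can also ignore the horizontal primes that contain $t$. The price is that the new derivation need not extend a multiple of $\delta$.

\begin{proposition}\label{root}
In the situation of \ref{setup}, assume that $B$ is a normal $G$-domain. Let $K$ be the intersection of the groups $G_\pgoth$, taken over the horizontal primes $\pgoth$ with $t\notin\pgoth$. Then $H\subseteq K$ and $K\in\Xscr(B)$.
\end{proposition}

\begin{proof}
Lemma \ref{generators}(b) gives $H\subseteq K$. Let $U$ be the group of homogeneous units of $C_t$ whose degree lies in $K$. For $c\in K/H$, Lemma \ref{generators}(a) shows that $b_c$ lies in no height $1$ prime of $C_t$, so $b_c\in U$. Hence $C^{(K)}$ is additively generated by $U\cap C$.

If $b\in U$ then $b^n$ is a unit of $F[t^{\pm1}]$, so $b^n=\alpha t^{\nu(b)}$ with $\alpha$ a unit of $F$. This defines a homomorphism $\nu:U\to\Integ$ with $\nu(t)=n$. Since $C$ is normal, we have $b\in C$ if and only if $\nu(b)\ge0$.

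Choose $u\in U$ such that $\nu(u)$ is the positive generator of $\nu(U)$, and let $F'$ be the additive span of $\ker\nu$. Then $F'$ is a graded subring of $C^{(K)}$ and is integral over $F$. Every element of $U\cap C$ lies in $F'u^j$ for some $j\ge0$, so $C^{(K)}=F'[u]$. The element $u^n$ is transcendental over $F$, so $u$ is transcendental over $F'$. Lemma \ref{slice}(b) now gives $K\in\Xscr(B)$.
\end{proof}

\section{The shape of the set $\Xscr(B)$}

\begin{theorem}\label{normal}
Let $B$ be a normal $G$-domain.
\begin{enumerate}
\item Each element of $\Mscr(B)$ is an intersection of members of $\Gscr(B)$. In particular, $\Mscr(B)$ is finite.
\item For each $P\in\Gscr(B)$ the group $G/P$ is cyclic. If one of these groups is infinite, then $\Mscr(B)=\{G\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Prop.\ \ref{root} to $H\in\Mscr(B)$. Maximality gives $H=K$.

(b) We adapt an argument from the proof of \cite[Lemma 9.3]{D}. Let $P=G_\pgoth$, let $v$ be the valuation of $B_\pgoth$, and let $U$ be the group of nonzero homogeneous elements of $\HF(B)$. If $f\in U$ and $v(f)\ge0$, the ideal $\setspec{s\in B}{sf\in B}$ is homogeneous and is not contained in $\pgoth$. So $f=\alpha/\beta$ with $\alpha,\beta\in B$ homogeneous and $\beta\notin\pgoth$. If $v(f)=0$ then also $\alpha\notin\pgoth$, so $\alpha,\beta\in B^{(P)}$. Thus $\deg:U\to G$ induces a surjection $v(U)\to G/P$, and $G/P$ is cyclic.

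Suppose that $G/P$ is infinite. Choose $u\in U$ such that $v(u)$ is the positive generator of $v(U)$. Replacing $u=\alpha/\beta$ by $\alpha$, we may assume $u\in B$. Every nonzero homogeneous $b\in B$ satisfies $v(b/u^j)=0$ for some $j\ge0$, and then $b\in Fu^j$, where $F=\HF(B^{(P)})$. So $F[u]$ is the localization of $B$ at the nonzero homogeneous elements of $B^{(P)}$. As $\deg u$ has infinite order modulo $P$, we have $F[u]=F^{[1]}$. Lemma \ref{slice}(b) gives $G\in\Xscr(B)$.
\end{proof}

We now drop normality.

\begin{notation}\label{facets}
Let $\Sigma$ be a finitely generated submonoid of $G$ that generates $G$ as a group. A \emph{facet} of $\Sigma$ is a surjective homomorphism $\lambda:G\to\Integ$ such that $\lambda(\Sigma)\subseteq\Nat$ and the group $G_\lambda$ generated by $\Sigma\cap\ker\lambda$ has finite index in $\ker\lambda$. These correspond to the facets of the cone spanned by $\Sigma$ in $\Rat\otimes G$, so there are finitely many. Put
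$$
\Yscr(\Sigma,\lambda)=\bigcup_{\sigma\in\Sigma,\ \lambda(\sigma)>0}\bbT_{G_\lambda+\Integ\sigma}.
$$
For a $G$-domain $B$, let $\Lambda(B)$ be the set of facets $\lambda$ of $\Sigma(B)$ such that $\HF(B^{(G_\lambda)})_0=\HF(B)_0$. Let $G^\circ$ be the intersection of those members of $\Gscr(B)$ that have finite index in $G$. Note that $G^\circ\in\bbT$.
\end{notation}

\begin{lemma}\label{fiber}
In the situation of \ref{setup}, assume that $B$ is a $G$-domain and that $\G(A)$ has infinite index in $G$. Then $H\in\Yscr(\Sigma(B),\lambda)$ for some $\lambda\in\Lambda(B)$.
\end{lemma}

\begin{proof}
By \eqref{Hgen}, $G/\G(A)$ has rank $1$ and $\deg t$ has infinite order in it. Let $\lambda:G\to\Integ$ be the surjection with $\lambda(\G(A))=0$ and $\lambda(\deg t)>0$. Each nonzero homogeneous element of $F[t]$ is a monomial $\alpha t^j$, with $j$ determined by its degree. Since $b^n\in F[t]$ for homogeneous $b\in B$, it follows that $\lambda(\Sigma(B))\subseteq\Nat$. The group $\G(A)$ is contained in $G_\lambda$ and has finite index in $\ker\lambda$. So $\lambda$ is a facet, and $H\subseteq G_\lambda+\Integ\deg t$.

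If $b,b'\in B$ are nonzero and homogeneous of the same degree, then $b/b'=bb'^{\,n-1}/b'^{\,n}$ is a quotient of two monomials of $F[t]$ of the same degree. So $b/b'\in F_0\subseteq\HF(B^{(G_\lambda)})_0$, which shows that $\lambda\in\Lambda(B)$.
\end{proof}

\begin{theorem}\label{general}
Let $B$ be a $G$-domain, and let $K_1,\dots,K_r$ $(r\ge0)$ be the elements of $\Xscr(B)$ that contain $G^\circ$. Then
$$
\Xscr(B)=\bbT_{K_1}\cup\dots\cup\bbT_{K_r}\cup\bigcup_{\lambda\in\Lambda(B)}\Yscr(\Sigma(B),\lambda).
$$
\end{theorem}

\begin{proof}
Let $H\in\Xscr(B)$ and use the notation of \ref{setup}. If $\G(A)$ has infinite index, Lemma \ref{fiber} shows that $H$ belongs to the right-hand side. Otherwise, by Lemma \ref{generators}(b), $G_\pgoth$ has finite index for every horizontal $\pgoth$, and so contains $G^\circ$. By Prop.\ \ref{lift}, $H+G^\circ$ is then one of the $K_i$.

For the reverse inclusion, by Thm \ref{daigle}(a) it suffices to show that $K=G_\lambda+\Integ\sigma$ belongs to $\Xscr(B)$ whenever $\lambda\in\Lambda(B)$, $\sigma\in\Sigma(B)$ and $\lambda(\sigma)>0$. The ring $F=\HF(B^{(G_\lambda)})$ contains $\HF(B)_0$ and has a unit of each degree in $G_\lambda$. Hence $F=\HF(B)^{(G_\lambda)}$. Choose $0\ne u\in B_\sigma$. A nonzero homogeneous $b\in B^{(K)}$ has its degree in $G_\lambda+j\sigma$ for some $j$, and $j\ge0$ because $\lambda(\deg b)\ge0$. Thus $b\in Fu^j$. So $F[u]=F^{[1]}$ is a localization of $B^{(K)}$ to which Lemma \ref{slice}(b) applies.
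\end{proof}

\section{Rings with prescribed $\Xscr(B)$}

Let $G$ be any finitely generated abelian group. A single construction proves the converses of Thms \ref{normal} and \ref{general}.

\begin{theorem}\label{realnormal}
Let $\Gscr$ be a finite set of proper subgroups of $G$ with finite cyclic quotients. Let $K_1,\dots,K_r$ $(r\ge0)$ be intersections of members of $\Gscr$. There is a normal $G$-domain $B$ with
$$
\Gscr(B)=\Gscr\qquad\text{and}\qquad\Xscr(B)=\bbT_{K_1}\cup\dots\cup\bbT_{K_r}.
$$
If $G\to\prod_{P\in\Gscr}G/P$ is surjective, then $B$ can be taken factorial.
\end{theorem}

\begin{theorem}\label{realgeneral}
Let $\Sigma$ be as in \ref{facets}, let $\Lambda$ be any set of facets of $\Sigma$, and let $K_1,\dots,K_r\in\bbT$ $(r\ge0)$. There is a $G$-domain $B$ with $\Sigma(B)=\Sigma$ and
\begin{equation}\label{target}
\Xscr(B)=\bbT_{K_1}\cup\dots\cup\bbT_{K_r}\cup\bigcup_{\lambda\in\Lambda}\Yscr(\Sigma,\lambda).
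\end{equation}
\end{theorem}

Every finite index subgroup is a finite intersection of proper subgroups with finite cyclic quotients. So in Thm \ref{realgeneral} we may also fix a set $\Gscr$ as in Thm \ref{realnormal}. In Thm \ref{realnormal} we put $\Sigma=G$, which has no facets.

\begin{nothing}\textbf{Reduction to free $G$.}
Choose a surjection $\pi:\Integ^s\to G$ and replace $\Sigma$, the $K_i$ and the members of $\Gscr$ by their preimages. The facets of $\pi^{-1}(\Sigma)$ are the maps $\lambda\circ\pi$, with associated groups $\pi^{-1}(G_\lambda)$. Suppose that a $\Integ^s$-domain $B$ solves the new problem, and coarsen its grading along $\pi$. The new ring $B^{(H)}$ is the old ring $B^{(\pi^{-1}H)}$. By \ref{known}(c), it has a nonzero homogeneous locally nilpotent derivation for one grading if and only if it has one for the other. So the coarsened grading solves the original problem. From now on, $G$ is free.
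\end{nothing}

\begin{nothing}\textbf{The construction.}
For each $P\in\Gscr$, lift $G\to G/P\hookrightarrow\Rat/\Integ$ to a homomorphism $\varphi_P:G\to\Rat$. Then $\varphi_P^{-1}(\Integ)=P$. Choose $N\ge1$ such that all $N\varphi_P$ take integer values. Consider the Laurent polynomial rings
$$
R=\bk[w^{\pm2},z_0^{\pm1},z_1,\dots,z_r]\ \subset\ R'=R[w]=R\oplus Rw .
$$
Choose distinct constants $\alpha_P\in\bk^*$ and put
$$
f_P=z_0\prod_{i\,:\,K_i\subseteq P}z_i^2-\alpha_P\qquad(P\in\Gscr).
$$
These polynomials have degree $1$ in $z_0$ and are pairwise non-associate primes of $R'$. In the group algebra $\Frac(R')[G]$, with basis $(\chi^g)_{g\in G}$, define
$$
\xi_g=\chi^g\prod_{P\in\Gscr}f_P^{\lceil\varphi_P(g)\rceil}.
$$
Then $\xi_g\xi_h\in R\xi_{g+h}$ and $\xi_g\xi_{Nh}=\xi_{g+Nh}$. Moreover,
\begin{equation}\label{power}
\xi_g^N\in f_PR\,\xi_{Ng}\qquad\text{whenever }g\notin P .
\end{equation}
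For $g\in\Sigma$, let $R_g=R$ if $\lambda(g)=0$ for some facet $\lambda\notin\Lambda$, and let $R_g=R'$ otherwise. Since facets are nonnegative on $\Sigma$, we have $R_gR_h\subseteq R_{g+h}$. Hence
$$
B=\bigoplus_{g\in\Sigma}R_g\,\xi_g
$$
is a graded domain with $\Sigma(B)=\Sigma$.

Let $\sigma_1,\dots,\sigma_l$ generate the monoid $\Sigma$. The subring $B^-=\bigoplus_{g\in\Sigma}R\xi_g$ is generated over $R$ by the $\xi_g$ with $g=\sum n_j\sigma_j$ and $0\le n_j\le N$. As $B^-\subseteq B\subseteq B^-+B^-w$, the ring $B$ is a $G$-domain.
\end{nothing}

\begin{proof}[Proof of Thm \ref{realgeneral}]
We first check that $\Lambda(B)=\Lambda$. No facet vanishes at $\sum_j\sigma_j$, so $\HF(B)_0=\Frac R'$. If $\lambda\notin\Lambda$ then $\HF(B^{(G_\lambda)})_0=\Frac R$. If $\lambda\in\Lambda$, let $g$ be the sum of those $\sigma_j$ that lie in $\ker\lambda$. A facet vanishing at $g$ vanishes on $G_\lambda$ and so equals $\lambda$. Hence $R_g=R'$ and $\HF(B^{(G_\lambda)})_0=\Frac R'$. Thus $\Lambda(B)=\Lambda$. By Thm \ref{general}, $\Yscr(\Sigma,\lambda)\subseteq\Xscr(B)$ for every $\lambda\in\Lambda$.

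Next fix $i\in\{1,\dots,r\}$. If $f_P$ involves $z_i$ then $\varphi_P(K_i)\subseteq\Integ$. So for $g,h\in K_i$ the element $\xi_g\xi_h/\xi_{g+h}$ of $R$ does not involve $z_i$. Let $E$ be the span of the elements $\rho\xi_g$, where $g\in K_i\cap\Sigma$ and $\rho\in R_g$ does not involve $z_i$. Then $E$ is a graded subring and $B^{(K_i)}=E[z_i]=E^{[1]}$. Hence $K_i\in\Xscr(B)$, and so $\bbT_{K_i}\subseteq\Xscr(B)$. This proves ``$\supseteq$'' in \eqref{target}.

Conversely, let $H\in\Xscr(B)$ and use the notation of \ref{setup}. By Lemma \ref{fiber} we may assume that $\G(A)$ has finite index in $G$. The units $w^{\pm2}$ and $z_0^{\pm1}$ lie in $A$. If $A$ also contained $z_1,\dots,z_r$, it would contain $R$ and have transcendence degree $\operatorname{rank}G$ over $R$. Then $B$ would be algebraic over $A$, which is false. So some $z_i$ with $i\ge1$ has positive degree in $t$. We claim that $H\subseteq K_i$.

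If not, some $P\in\Gscr$ satisfies $K_i\subseteq P$ and $H\nsubseteq P$. By \eqref{Hgen}, there is $b\in S\cup\{t\}$ whose degree $g$ is not in $P$. By \eqref{power} and $R_{Ng}=R_g$, we have $b^N\in f_PB^{(H)}$. So $f_P$ divides $t^N$ in $F[t]$, which means that $f_P=\beta t^m$ with $0\neq\beta\in F$ and $m\ge0$. Thus
$$
z_0\prod_{j\,:\,K_j\subseteq P}z_j^2=\beta t^m+\alpha_P\quad\text{in }(\Frac F)[t].
$$
The left side is divisible by the square of the nonconstant polynomial $z_i$, so $m\ge1$. But then the right side is squarefree. This contradiction proves the claim, and with it \eqref{target}.
\end{proof}

\begin{proof}[Proof of Thm \ref{realnormal}]
Here $\Sigma=G$ and $R_g=R'$ for all $g$, and $\Xscr(B)$ is given by \eqref{target}. Let $f=\prod_Pf_P$. Then $B_f=R'_f[G]$ is factorial. For $P\in\Gscr$, consider the Gauss valuation
$$
v_P\Big(\sum_g\rho_g\chi^g\Big)=\min_g\big(\ord_{f_P}(\rho_g)-\varphi_P(g)\big).
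$$
We have $B=\setspec{b\in B_f}{v_P(b)\ge0\text{ for all }P}$, so $B$ is normal.

The homogeneous prime $\pgoth_P=\setspec{b\in B}{v_P(b)>0}$ contains $\rho\xi_g$ if and only if $f_P\mid\rho$ or $g\notin P$. By \eqref{power}, $\pgoth_P$ is the radical of $f_PB$, so it has height $1$. Also, $G_{\pgoth_P}=P$. Any other height $1$ prime $\pgoth$ does not contain $f$, hence contains no $\xi_g$, so $G_\pgoth=G$. This proves $\Gscr(B)=\Gscr$.

Suppose finally that $G\to\prod_PG/P$ is surjective. For each $P$ we can choose $g$ lying in all the other members of $\Gscr$ and such that $v_P(\xi_g)=1/[G:P]$, the least positive value of $v_P$. Then $\pgoth_P=\xi_gB$. So $B_f$ is obtained from $B$ by inverting finitely many prime elements, and $B$ is factorial by Nagata's criterion.
\end{proof}

\section{$\Integ$-gradings}

For a $\Integ$-domain $B$, \ref{known}(c) gives $\Xscr(B)=\setspec{d\Integ}{d\in\NR(B)}$. If the degrees occurring in a $\Integ$-graded domain $B$ have greatest common divisor $e>1$, dividing them by $e$ gives a $\Integ$-domain $B'$ with $B^{(d)}=B'^{(d/\gcd(d,e))}$. So nothing is lost by considering only $\Integ$-domains. Write $\Iscr_d$ for the set of positive multiples of $d$.

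\begin{corollary}\label{Zclass}
The sets $\NR(B)$, where $B$ is a $\Integ$-domain, are exactly the sets
$$
\bigcup_{d\in Y}\Iscr_d\qquad\text{and}\qquad(\Sigma\setminus\{0\})\cup\bigcup_{d\in Y}\Iscr_d ,
$$
where $Y$ is a finite set of positive integers and $\Sigma$ is a cofinite submonoid of $\Nat$. Those with $B$ normal are exactly the sets of the first form.
\end{corollary}

\begin{proof}
A monoid generating $\Integ$ is either $\Integ$ or, up to sign, a cofinite submonoid $\Sigma$ of $\Nat$. In the first case there is no facet. In the second there is one facet $\lambda$, with $G_\lambda=0$ and $\Yscr(\Sigma,\lambda)=\setspec{d\Integ}{d\in\Sigma\setminus\{0\}}$. Now apply Thms \ref{normal}, \ref{general}, \ref{realnormal} and \ref{realgeneral}.
\end{proof}

For example, $M(\bk[t^2,t^3])$ is the set of all primes. So normality is needed for the finiteness of $M(B)$, although not for Cor.\ \ref{nonormal}.

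\begin{proposition}\label{ufd}
A finite primitive set $Y$ equals $M(B)$ for some factorial $\Integ$-domain $B$ if and only if, for each prime $p$, all elements of $Y$ divisible by $p$ have the same $p$-adic valuation.
\end{proposition}

\begin{proof}
Let $B$ be a factorial $\Integ$-domain with $M(B)\neq\{1\}$. By Thm \ref{normal}(b), $\Gscr(B)=\{e_1\Integ,\dots,e_s\Integ\}$ with all $e_i\ge2$. We check that the $e_i$ are pairwise coprime (compare \cite{M}). Let $\pgoth\ne\qgoth$ be height $1$ primes with $G_\pgoth\ne\Integ$. Then $\pgoth$ contains a nonzero homogeneous element, so $\pgoth=xB$ with $x$ homogeneous. Every nonzero homogeneous element is a power of $x$ times a homogeneous element outside $\pgoth$. Hence $\Integ=G_\pgoth+\Integ\deg x\subseteq G_\pgoth+G_\qgoth$, because $x\notin\qgoth$. By Thm \ref{normal}(a), each element of $M(B)$ is therefore a product of distinct $e_i$, and the condition follows.

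Conversely, assume the condition. Let $\Gscr$ consist of the groups $q\Integ$, where $q$ runs over the prime powers exactly dividing some element of $Y$. These $q$ are pairwise coprime, so Thm \ref{realnormal}, applied to the groups $d\Integ$ with $d\in Y$, gives a factorial $B$.
\end{proof}

\section*{Realization in dimension three}

Cor.\ \ref{Zclass} already answers Daigle's question, but the dimension of the rings of the preceding section grows with $Y$. A different construction keeps it equal to $3$. The empty set is realized by the Fermat cubic cone of dimension $2$ \cite[proof of Cor.\ 8.9]{D}.

\begin{theorem}\label{dimthree}
For every nonempty finite primitive set $Y$ there is an $\Nat$-graded normal $\Integ$-domain $B$ with $B_0=\bk$, $\dim B=3$ and $M(B)=Y$.
\end{theorem}

\begin{proof}
List the elements of $Y$, repetitions being allowed, as $d_{-r},\dots,d_r$ with $r\ge1$. Put $m=\lcm Y$ and $\gamma=r^2+3+1/m$. Grade
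$$
\Omega=\bk[x^{\pm1},(x-1)^{-1},y^{\pm1},T^{\pm1}]
$$
by the degree in $T$. Let $V$ consist of the following $2r+3$ Gauss valuations. On a sum of terms $f(x)y^jT^n$ with distinct $(j,n)$, each takes the minimum of its values on the terms.
$$
\begin{array}{c|c|cccc}
 &\text{on }\bk(x)& x & x-1 & y & T\\ \hline
v_i\ \ (|i|\le r)&\ord_0&1&0&-2i&i^2-1/d_i\\
v'&\ord_1&0&1&0&-1/m\\
v''&\ord_\infty&-1&-1&0&\gamma
\end{array}
$$
Define $B=\setspec{b\in\Omega}{v(b)\ge0\text{ for all }v\in V}$. This is a normal graded domain.

Call the units $x^a(x-1)^by^jT^n$ of $\Omega$ \emph{monomials}. The ring $B$ is spanned by the monomials that it contains. Their exponents are the lattice points of a rational polyhedral cone, so $B$ is affine by Gordan's lemma. For such a monomial we have $a\ge n/d_0$, $b\ge n/m$ and $a+b\le\gamma n$, so $n\ge0$. If $n=0$ then $a\ge2r|j|$, $b\ge0$ and $a+b\le0$, so the monomial is $1$. Thus $B$ is $\Nat$-graded and $B_0=\bk$. All $v\in V$ are positive on $\omega=x^2(x-1)^2T$, so $B_\omega=\Omega$. Hence $\dim B=3$ and $\G(B)=\Integ$.

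\smallskip
\emph{The ring $B^{(d_i)}$ is non-rigid.} Put $d=d_i$ and $q=m/d$, and define
$$
\xi=x^{2i}y,\qquad\theta=x^{1-i^2d}\,T^d,\qquad\eta=(x-1)\theta^q .
$$
The valuation $v_i$ vanishes on all three, while $v'(\xi)=v'(\eta)=0$ and $v'(\theta)=-1/q$. Therefore the subring of $\Omega^{(d)}$ on which $v_i\ge0$ and $v'\ge0$ is
$$
E=\bigoplus_{j,l\in\Integ}\bk[x]\,(x-1)^{\lceil l/q\rceil}\xi^j\theta^l=\bk[\xi^{\pm1},\eta^{\pm1}][\theta^{-1}].
$$
The second equality holds because $x-1=\eta\theta^{-q}$. The elements $\xi,\eta,\theta$ are algebraically independent.

The monomial $u=\xi^{im}\eta=x^{i^2m+q}(x-1)y^{im}T^m$ satisfies $v_i(u)=v'(u)=0$ and
\begin{align*}
v_l(u)&=m\big((i-l)^2+1/d_i-1/d_l\big)>0\qquad(l\ne i),\\
v''(u)&=m(r^2-i^2+3)-q>0 .
\end{align*}
So $u\in B^{(d)}$ and $(B^{(d)})_u=E$. By Lemma \ref{slice}(b), $d_i\in\NR(B)$. Hence $\Iscr_{d_i}\subseteq\NR(B)$.

\smallskip
\emph{If no $d_i$ divides $d$, then $B^{(d)}$ is rigid.} Suppose otherwise, and use the notation of \ref{setup} with $H=d\Integ$. Since $m\nmid d$ as well, we have $d\,v(T)\notin\Integ$ for every $v\in V$. A nonzero homogeneous $b$ satisfies $v(b)\equiv v(T)\deg b\pmod\Integ$.

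Suppose that $v\in V$ vanishes on $S$. By \eqref{Hgen} we get $v(t)\notin\Integ$, so $v(t)>0$. Since $v$ vanishes on the nonzero homogeneous elements of $F$, it follows that $v(b)=v(t)\ord_t(b)$ for all nonzero homogeneous $b\in F[t]$. Two such valuations would be proportional on $x$, $x-1$ and $y$, which are quotients of homogeneous elements of $B^{(d)}$. The table shows that this is impossible. So at most one member of $V$ vanishes on $S$.

Consequently, there are $v\in V$ and $s\in S$ such that every member of $V\setminus\{v\}$ is positive on $s$. Let $\mu$ be a monomial in $\Omega^{(d)}$ with $v(\mu)=0$. Then $s^N\mu^{\pm1}\in B^{(d)}$ for large $N$. So $\mu$ is a unit of $F[t]$, that is, $\mu\in F$.

One of $x-1$, $x$ and $x/(x-1)$ is such a monomial, so $x\in\Frac F$. Moreover, $v$ is nonzero on $x$ or on $x-1$. So some positive power of $y$, and likewise of $T^d$, becomes such a monomial after multiplication by suitable powers of $x$ and $x-1$. Thus $\bk(x,y,T)$ is algebraic over $\Frac F$, contradicting the transcendence of $t$.

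\smallskip
We have shown that $\NR(B)=\bigcup_{d\in Y}\Iscr_d$. As $Y$ is primitive, $M(B)=Y$.
\end{proof}

The last result shows that $3$ cannot be replaced by $2$. Over $\mathbb{C}$, a bound of this kind could also be extracted from the classification in \cite{FZ}. We give a direct proof, without trying to optimize the constant.

\begin{proposition}\label{dimtwo}
If $B$ is a normal $\Integ$-domain with $\dim B\le2$, then $M(B)$ contains at most six prime numbers.
\end{proposition}

\begin{proof}
Let $p\in M(B)$ be prime, and use the notation of \ref{setup} with $H=p\Integ$. Every horizontal $\pgoth$ with $t\notin\pgoth$ has $G_\pgoth\in\{\Integ,p\Integ\}$, by Lemma \ref{generators}(b). Since $B$ is rigid, Prop.\ \ref{root} shows that one of these primes, say $\pgoth_p$, has $G_{\pgoth_p}=p\Integ$. It contains a nonzero homogeneous element $b$, so it is homogeneous. If $\G(A)$ were $0$, then $b^p$ would be a monomial of $F[t]$ and could not lie in $\pgoth_p$. So we can choose $a\in S$ of nonzero degree. Call $p$ \emph{positive} if $\deg a>0$. By symmetry it suffices to show that at most three primes are positive.

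Assume that $p$ is positive. As $a$ and $t$ are algebraically independent over $F_0$, the field $F_0$ is algebraic over $\bk$. By normality, $F_0\subseteq B$. Each $s\in S$ satisfies $s^{\deg a}\in F_0^*a^{\deg s}$, so $C=B_a$. We have $C_0=F[t]_0=F_0[\tau]$ for a suitable monomial $\tau=\alpha t^j$ with $j>0$, and $\HF(B)_0=F_0(\tau)$.

Let $Z$ be the set of homogeneous height $1$ primes of $B$ that omit some homogeneous element of positive degree. This set does not depend on $p$, and $\pgoth_p\in Z$. Let $\pgoth\ne\qgoth$ be in $Z$. There are homogeneous elements $b\in\qgoth\setminus\pgoth$ and $b'\in\pgoth\setminus\qgoth$ of positive degree, and after taking powers we may assume that their degrees are equal. Then $b/b'\in F_0(\tau)$ has a pole at $\pgoth$ and a zero at $\qgoth$. So distinct elements of $Z$ induce distinct places of $F_0(\tau)$.

Let $\pgoth\in Z$. If $a\in\pgoth$, choose a homogeneous $b\notin\pgoth$ of positive degree. Then $b^{\deg a}/a^{\deg b}\in F_0[\tau]$ has a pole at $\pgoth$, so $\pgoth$ induces the place $\tau=\infty$. If $a\notin\pgoth$ and $t\in\pgoth$, then $\pgoth$ induces the place $\tau=0$. In all other cases $G_\pgoth\in\{\Integ,p\Integ\}$. Hence at most two elements of $Z$ have $G_\pgoth\notin\{\Integ,p\Integ\}$. Each positive prime $p'\ne p$ gives such an element, namely $\pgoth_{p'}$. So there are at most three positive primes.
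\end{proof}

\end{document}
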